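\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Pic}{Pic}

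\begin{document}
\title[Intermediate Jacobians, degree by degree]{Semi-orthogonal decompositions and\\ intermediate Jacobians, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the derived categories of two smooth complex projective varieties $X$ and $Y$ share an admissible subcategory whose complements have trivial Jacobians. Under two standard hypotheses, Bernardara and Tabuada proved that the product of all the algebraic intermediate Jacobians of $X$ is isogenous to the corresponding product for $Y$. We determine how much of the grading survives. Index the Jacobians by the signed distance $k$ from the middle cohomological degree. Under the same hypotheses, the product over each residue class of $k$ modulo $4$ is preserved. If the canonical bundle of $X$ is ample or antiample, then every single Jacobian is preserved, with its polarization.

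Both results are sharp. In even dimension we realize every pair of dimension vectors allowed by the first result, and we show that the second fails for an abelian surface. The examples come from a theorem which embeds a dg category in the derived category of a rational variety with prescribed odd cohomology.
\end{abstract}
\maketitle

\section{Introduction}
A Fourier--Mukai functor acts on cohomology by a correspondence of mixed degree. For this reason derived categories give direct access to the product of the intermediate Jacobians of a variety, but not to its factors. This article addresses the following problem.

\smallskip
\noindent\textbf{Question:} \emph{How much does a semi-orthogonal component remember of the degrees in which its Jacobians occur?}

\subsection*{The theorem of Bernardara--Tabuada}
Let $X$ be a smooth connected complex projective variety of dimension $d_X$. We write $J^i(X)$ for the Griffiths Jacobian of $H^{2i+1}(X)$, and $J^i_a(X)\subseteq J^i(X)$ for the Abel--Jacobi image of the algebraically trivial cycles. The rational Hodge structure of $\prod_iJ^i_a(X)$ is the subspace $N(X)\subseteq H^{\mathrm{odd}}(X,\bbQ)$ spanned by the images of the $H^1$ of curves under algebraic correspondences. One says that \emph{the pairings of $X$ are non-degenerate} if the cup product pairing is non-degenerate on $N(X)$. This follows from the standard conjecture of Lefschetz type.

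Following \cite{BT}, \textbf{categorical data} relating $X$ and $Y$ consist of semi-orthogonal decompositions
\[
\perf(X)=\langle\cT_X,\cT_X^\perp\rangle,\qquad
\perf(Y)=\langle\cT_Y,\cT_Y^\perp\rangle
\]
and an exact equivalence $\cT_X\simeq\cT_Y$. Let $\Phi$ be the composite $\perf(X)\to\cT_X\simeq\cT_Y\to\perf(Y)$. Let $\bJ$ be the Jacobian functor of Marcolli--Tabuada \cite{MT}, with values in the category $\mathrm{Ab}(\bbC)_\bbQ$ of abelian varieties up to isogeny.

Assume that $\Phi$ is of Fourier--Mukai type and that the pairings of $X$ and $Y$ are non-degenerate. Then \cite[Thm.~2.2]{BT} provides a morphism
\[
\tau:\prod_iJ^i_a(X)\longrightarrow\prod_iJ^i_a(Y).
\]
It is split injective if $\bJ(\cT_X^\perp)=0$, and invertible if also $\bJ(\cT_Y^\perp)=0$. Polarizations are treated in \cite[Thm.~2.4]{BT}, for certain varieties with a single non-trivial Jacobian.

\subsection*{Later work}
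Perry \cite[\S5]{Perry} attached integral Hodge structures to admissible subcategories by means of topological $K$-theory. They recover the polarized intermediate Jacobian when the odd cohomology lies in the middle degree \cite[Prop.~5.23]{Perry}. In general they combine all the odd degrees.

More is known when $\Phi$ is an equivalence. Popa--Schnell \cite{PS} recover $\Pic^0$ up to isogeny, and Achter--Casalaina-Martin--Vial \cite{ACV} recover the remaining Jacobians of threefolds. Abuaf \cite{Abuaf} proves that the signatures of the Hermitian forms defined by the Mukai pairing are derived invariants.

\subsection*{More detailed questions}\leavevmode

\smallskip
\noindent\textbf{Question A:} \emph{Which relations between the individual Jacobians of $X$ and $Y$ are forced by the categorical data?}

\smallskip
\noindent\textbf{Question B:} \emph{When does $\tau$ identify the Jacobians one by one, together with their polarizations?}

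\section{Statement of results}
Put $J_{[k]}(X):=J^i_a(X)$ if $d_X+k=2i+1$, and $J_{[k]}(X):=0$ if $d_X+k$ is even. For $j\in\bbZ/4$ put
\[
J^{(j)}(X):=\prod_{k\equiv j\ (4)}J_{[k]}(X),\qquad
J^+:=J^{(0)}\times J^{(1)},\qquad J^-:=J^{(2)}\times J^{(3)}.
\]
Thus $\prod_iJ^i_a(X)=J^+(X)\times J^-(X)$. Our first result has exactly the hypotheses of \cite[Thm.~2.2]{BT}.

\begin{theorem}\label{thm:four}
Let $X$ and $Y$ be related by categorical data. Assume that $\Phi$ is of Fourier--Mukai type and that the pairings of $X$ and $Y$ are non-degenerate.
\begin{itemize}
\item[(i)] If $\bJ(\cT_X^\perp)=0$, then, up to isogeny, $J^+(X)$ is a factor of $J^+(Y)$ and $J^-(X)$ is a factor of $J^-(Y)$.
\item[(ii)] If also $\bJ(\cT_Y^\perp)=0$, then $J^{(j)}(X)$ is isogenous to $J^{(j)}(Y)$ for every $j\in\bbZ/4$.
\end{itemize}
\end{theorem}

For a cohomology class $v$ of degree $n$ set $v^\vee:=(-1)^{\lfloor n/2\rfloor}v$, and let $b(v,w):=\int v^\vee w$. The next result answers Question B. It makes no assumption on $K_Y$.

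\begin{theorem}\label{thm:each}
In the situation of Theorem~\ref{thm:four}(ii), assume that $K_X$ is ample, or that $K_X$ is antiample, or that $J_{[k]}(X)=0$ for all $k\neq0$. Then $\tau$ is triangular, and its diagonal entries
\[
\tau_k:J_{[k]}(X)\longrightarrow J_{[k]}(Y)
\]
are isomorphisms in $\mathrm{Ab}(\bbC)_\bbQ$. They preserve $b$ and intertwine multiplication by $K_X$ and by $K_Y$. In particular, $K_Y$ inherits the hard Lefschetz and Hodge--Riemann properties on $N(Y)$, and the $\tau_k$ preserve the polarizations defined by the canonical classes.
\end{theorem}

Define $H_{[k]}(X):=H^{2i+1}(X,\bbQ)(i)$ if $d_X+k=2i+1$, and $H_{[k]}(X):=0$ otherwise. We say that a semi-orthogonal component has \emph{no odd cohomology} if its projection functor acts as zero on $H(X):=\bigoplus_kH_{[k]}(X)$. This holds when the component has a full exceptional collection.

\begin{theorem}\label{thm:griffiths}
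Replace the vanishing of $\bJ$ by the absence of odd cohomology. Then Theorems~\ref{thm:four} and~\ref{thm:each} hold with $H_{[k]}$ in place of $J_{[k]}$ throughout, without any hypothesis on the pairings.

In the situation of the second of these statements, suppose that $H^*(X,\bbZ)$ and $H^*(Y,\bbZ)$ are torsion-free. Then each $\tau_k$ is an isomorphism of integral Hodge structures. It induces isomorphisms, and not only isogenies, of the Griffiths Jacobians and of the algebraic Jacobians.
\end{theorem}

We now turn to the converse. A \emph{Lefschetz sequence} is a non-zero, finitely supported sequence $(a_k)_{k\in\bbZ}$ of non-negative integers with $a_{-k}=a_k$ and $a_{k+2}\leq a_k$ for $k\geq0$. If the pairings of $X$ are non-degenerate, then $(\dim J_{[k]}(X))_k$ is zero or a Lefschetz sequence. It is supported on odd $k$ when $d_X$ is even. For two such sequences, Theorem~\ref{thm:four} only compares the sums.

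\begin{theorem}\label{thm:converse}
Let $E$ be an elliptic curve. Let $(a_k)$ and $(b_k)$ be Lefschetz sequences supported on odd $k$, with $\sum a_k\leq\sum b_k$. There exist rational varieties $X$ and $Y$ as in Theorem~\ref{thm:four}(i) such that, up to isogeny,
\[
J_{[k]}(X)\simeq E^{a_k},\qquad J_{[k]}(Y)\simeq E^{b_k}\qquad\text{for all }k.
\]
Moreover $\cT_X^\perp$ has no odd cohomology. If $\sum a_k=\sum b_k$, then neither does $\cT_Y^\perp$, and $X$ and $Y$ are as in Theorem~\ref{thm:four}(ii).
\end{theorem}

This completes the answer to Question A at the level of differences of dimensions.

\begin{corollary}\label{cor:exact}
Let $(\delta_k)$ be a finitely supported sequence of integers. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there exist $X$ and $Y$ as in Theorem~\ref{thm:four}(ii) with $\delta_k=\dim J_{[k]}(X)-\dim J_{[k]}(Y)$ for all $k$;
\item[(ii)] $\delta_{-k}=\delta_k$, the support of $\delta$ has a single parity, and $\sum_{k\equiv j\ (4)}\delta_k=0$ for every $j$.
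\end{itemize}
\end{corollary}

Trivial canonical bundles are allowed in \cite[Thm.~2.4]{BT}. They cannot be allowed once there are several Jacobians.

\begin{theorem}\label{thm:abelian}
Let $E$ be the elliptic curve with $j$-invariant $0$, and let $X=E\times E$. There exist a rational variety $Y$ and a fully faithful functor $\perf(X)\to\perf(Y)$ whose complement has no odd cohomology, such that $J_{[k]}(Y)$ is isogenous to $E$ for $k=\pm1,\pm3$ and is zero otherwise.
\end{theorem}

Here $J_{[\pm1]}(X)\simeq E^2$. So the comparison of motives proposed for fully faithful functors in \cite[Conj.~2]{OrlovMot} does not hold even when the complement has no odd cohomology.

\begin{remark}
The Fourier--Mukai hypothesis of \cite{BT} is kept throughout. In odd dimension we classify the differences of the dimension vectors, but not the pairs. Our examples have non-zero complements, so they do not decide whether derived \emph{equivalent} varieties have isogenous Jacobians in each degree.
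\end{remark}

\begin{remark}
The use of signatures in Theorem~\ref{thm:four} is close to \cite{Abuaf}, which concerns Hodge numbers under equivalences. The converse results rest on Theorem~\ref{thm:real}. Its algebraic part is a relative form of Efimov's work \cite{Efimov} on Wall's finiteness obstruction, which is also the source of the idea of trading cells for exceptional objects. Realizing exceptional objects as tautological line bundles is an idea of Orlov \cite{OrlovGlue}. Orlov's projective bundles multiply the odd cohomology, and the point of \S\ref{sec:geometry} is to avoid this.
\end{remark}

\noindent\textbf{Notations:} Varieties are smooth and projective over $\bbC$. Those in the statements above are connected, while auxiliary ones may be disconnected. A variety is \emph{even} if its odd rational cohomology vanishes. Functors are derived, and subcategories carry the induced dg enhancements. We identify dg functors with Fourier--Mukai kernels \cite{Toen}. The bundle $\bbP(\cG)$ parametrizes lines in $\cG$.

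\section{Applications}
The isogenies of \cite[\S6]{BT}, for hyperbolic reductions and for intersections of quadrics of Fano or Calabi--Yau type, are obtained by checking the hypotheses of Theorem~\ref{thm:four}(ii). They therefore hold separately for each $J^{(j)}$. If one of the two varieties is Fano, they hold for each $J_{[k]}$.

We also obtain a restriction on the components of Fano varieties.

\begin{corollary}
Let $X$ be a Fano variety with $\perf(X)=\langle\perf(Y),e_1,\dots,e_n\rangle$, where the $e_i$ are exceptional. Then $K_Y$ satisfies the hard Lefschetz theorem on $H^{\mathrm{odd}}(Y,\bbQ)$. In particular, if $K_Y$ is numerically trivial, then the odd cohomology of $Y$ lies in degree $d_Y$.
\end{corollary}
\begin{proof}
The projection onto $\perf(Y)$ is adjoint to a fully faithful functor, so it is of Fourier--Mukai type. Apply Theorem~\ref{thm:griffiths}.
\end{proof}

\section{Background on the Mukai pairing}
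A kernel $\cE$ acts on cohomology through its Mukai vector $\mu=\mathrm{ch}(\cE)\sqrt{\mathrm{td}}$. This action respects composition, the Hodge structures $H(-)$, and the substructures $N(-)$. Projection functors are of Fourier--Mukai type \cite{KuzBase}, and units and counits of adjunctions are induced by morphisms of kernels \cite{CW}.

\begin{lemma}\label{lem:trivial}
Let $\cS$ be a semi-orthogonal component of $\perf(X)$, and let $\Psi:\perf(X')\to\perf(X)$ be a Fourier--Mukai functor with values in $\cS$.
\begin{itemize}
\item[(i)] If $\cS$ has no odd cohomology, then $\Psi$ acts as zero on $H(X')$, and $\bJ(\cS)=0$.
\item[(ii)] If $\bJ(\cS)=0$ and the pairings of $X$ are non-degenerate, then $\Psi$ acts as zero on $N(X')$.
\end{itemize}
\end{lemma}
\begin{proof}
Recall two properties of the construction in \cite{MT}. On curves and their correspondences, $\bJ$ is the usual Jacobian. Modulo numerical equivalence, $\bJ(\cS)$ is a summand both of the motive of $\cS$ and of the $h^1$ of a curve.

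(i) The first claim holds because $\Psi$ is unchanged by composition with the projection onto $\cS$. If $\bJ(\cS)\neq0$, then some self-correspondence of a curve factors through $\cS$ and is non-zero on $H^1$. This is impossible.

(ii) Otherwise there is a correspondence $\gamma$ from a curve to $X'$ such that $\Psi\gamma$ is non-zero on $H^1$. By non-degeneracy, there is a correspondence $\gamma'$ from $X$ to a curve such that $\gamma'\Psi\gamma$ is non-zero on $H^1$. But $\bJ(\gamma'\Psi\gamma)$ factors through $\bJ(\cS)=0$.
\end{proof}

Write $d=d_X$ and $K=K_X$. On $H(X)$ one has $b(w,v)=(-1)^db(v,w)$, and multiplication by a class of degree two is skew-adjoint for $b$. The Mukai pairing $\chi(v,w):=b(v,e^{-K/2}w)$ therefore satisfies
\begin{equation}\label{eq:serre}
\chi(w,v)=\chi\bigl(v,(-1)^de^Kw\bigr).
\end{equation}
Let $\Phi:\perf(X)\to\perf(Y)$ have Mukai vector $\mu$. Its right adjoint $\Phi^R$ has Mukai vector $(-1)^{d_X}\mu^\vee e^{(K_X-K_Y)/2}$. Push-forward along $X\times Y\to Y$ commutes with $(-)^\vee$ up to the sign $(-1)^{d_X}$. Hence, as in \cite{Cal},
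\begin{equation}\label{eq:adjoint}
\chi(\Phi v,w)=(-1)^{d_X}\int_{X\times Y}v^\vee\mu^\vee w\,e^{-K_Y/2}=\chi(v,\Phi^Rw).
\end{equation}

Finally, let $\mathsf c$ be the Weil operator, equal to $i^{p-q}$ on $H^{p,q}$. It commutes with algebraic correspondences. The real form $\beta(v,w):=b(\mathsf cv,w)$ on $H(X)_\bbR$ is symmetric when $d$ is odd. For an ample class $L$, the Hodge--Riemann relations read
\begin{equation}\label{eq:HR}
\beta(v,L^kv)>0\qquad\text{for every non-zero primitive }v\in H_{[-k]}(X)_\bbR.
\end{equation}

\section{Proofs of Theorems \ref{thm:four}, \ref{thm:each} and \ref{thm:griffiths}}
Let $M$ stand for $N$ in Theorems~\ref{thm:four} and~\ref{thm:each}, and for $H$ in Theorem~\ref{thm:griffiths}. In both cases $\dim M_{[-k]}=\dim M_{[k]}$, so the injection $L^k:M_{[-k]}\to M_{[k]}$ is bijective. Thus $M$ has a Lefschetz decomposition. The morphism $\tau:M(X)\to M(Y)$ is the action of $\Phi$.

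\begin{lemma}\label{lem:isometry}
Under the hypothesis on $\cT_X^\perp$, the morphism $\tau$ is injective and preserves $\chi$. Under the hypotheses on both complements it is bijective, with inverse induced by $\Phi^R$. In that case $\tau K_X=K_Y\tau$, and $d_X\equiv d_Y$ modulo $2$ unless $M(X)=0$.
\end{lemma}
\begin{proof}
The cone of the unit $\mathrm{id}\to\Phi^R\Phi$ takes values in $\cT_X^\perp$. By Lemma~\ref{lem:trivial}, $\Phi^R\Phi$ is the identity on $M(X)$. The first claim follows from \eqref{eq:adjoint}.

Let $P$ be the projection onto $\cT_Y$. The counit $\Phi\Phi^RP\to P$ is invertible. If the hypothesis on $\cT_Y^\perp$ holds, then $P$ is the identity on $M(Y)$, so $\tau$ is surjective. By \eqref{eq:serre}, $\tau$ then intertwines $(-1)^{d_X}e^{K_X}$ and $(-1)^{d_Y}e^{K_Y}$. Compare eigenvalues and take logarithms.
\end{proof}

\begin{lemma}\label{lem:signs}
Put $q(v):=\chi(\mathsf cv,v)$. There are rational Hodge substructures $M^\pm\subseteq M(X)$ with
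\[
M^+\simeq\bigoplus_{k\equiv0,1\ (4)}M_{[k]},\qquad
M^-\simeq\bigoplus_{k\equiv2,3\ (4)}M_{[k]},
\]
such that $\pm q$ is positive definite on $M^\pm_\bbR$ if $d$ is odd, and zero there if $d$ is even.
\end{lemma}
\begin{proof}
If $d$ is even, take $M^+=M^-=\bigoplus_{k>0}M_{[k]}$. It is isotropic for degree reasons. It has the required type because, for odd $k$, exactly one of $\pm k$ is congruent to $1$ modulo $4$.

Let $d$ be odd. Odd powers of $K$ are skew-adjoint for the symmetric form $\beta$. Hence $q(v)=\beta(\gamma v,\gamma v)$, where $\gamma=\cosh(K/2)^{1/2}$ is an automorphism of the Hodge structure $M$. So it suffices to treat $\beta$.

Let $P_k\subseteq M_{[-k]}$ be the primitive part, with $k\geq0$ even. Then $M$ is the $\beta$-orthogonal sum of the pieces
\[
L^{k/2}P_k,\qquad (L^j+L^{k-j})P_k,\qquad (L^j-L^{k-j})P_k\qquad(0\leq j<k/2).
\]
By \eqref{eq:HR}, $\beta$ is definite on them, with signs $(-1)^{k/2}$, $(-1)^j$ and $-(-1)^j$. The number of positive copies of $P_k$ is thus $k/2+1$ if $4$ divides $k$, and $k/2$ otherwise. This is the number of multiples of $4$ in $\{-k,-k+2,\dots,k\}$, as required.
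\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four} and of its analogue for $H$]
Polarizable rational Hodge structures form a semi-simple category. In particular $M/M^\mp\simeq M^\pm$.

Suppose that $d_X$ or $d_Y$ is odd. Since $\tau$ preserves $q$, Lemma~\ref{lem:signs} gives $\tau M^\pm(X)\cap M^\mp(Y)=0$. Hence $M^\pm(X)$ embeds in $M(Y)/M^\mp(Y)\simeq M^\pm(Y)$. If both dimensions are even, then $M\simeq(M^\pm)^{\oplus2}$ on both sides, and the injectivity of $\tau$ suffices. This proves (i).

In case (ii), these embeddings are isomorphisms by counting dimensions. The claim follows because $d_X$ and $d_Y$ have the same parity unless $M(X)=M(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each} and of its analogue for $H$]
Under each of the three assumptions, one of $\pm K_X$ satisfies hard Lefschetz and \eqref{eq:HR} on $M(X)$. We claim that, for $v\in M(X)_\bbR$ and $l\geq0$,
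\begin{equation}\label{eq:anisotropic}
K^{l+1}v=0\ \text{ and }\ v\notin\ker K^l+\operatorname{im}K
\quad\Longrightarrow\quad\beta(v,K^lv)\neq0.
\end{equation}
Indeed, the Lefschetz decomposition gives $v=v_0+v_1$, with $v_0\neq0$ primitive in $M_{[-l]}$ and $v_1\in\ker K^l+\operatorname{im}K$. Both terms are killed by $K^{l+1}$. Skew-adjointness yields $\beta(v,K^lv)=\beta(v_0,K^lv_0)\neq0$.

By Lemma~\ref{lem:isometry}, $\tau$ preserves $K$ and $\chi$, hence also $b$ and $\beta$. So \eqref{eq:anisotropic} holds on $M(Y)_\bbR$. Decompose this graded $\bbR[K_Y]$-module into cyclic modules with homogeneous generators. If $v$ generates a summand of length $l+1$, then $\beta(v,K_Y^lv)\neq0$ by \eqref{eq:anisotropic}. This forces $v\in M_{[-l]}(Y)_\bbR$. Every summand is therefore centered at $0$, which means that $K_Y$ satisfies hard Lefschetz on $M(Y)$.

On both varieties we now have
\[
\bigoplus_{n\geq k}M_{[n]}=\sum_{\substack{r,s\geq0\\ r-s\geq k}}\operatorname{im}K^r\cap\ker K^{s+1}.
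\]
Hence $\tau$ is an isomorphism of filtered Hodge structures. Its graded pieces $\tau_k$ are isomorphisms, and they preserve the homogeneous structures $K$ and $b$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:griffiths}]
Fourier--Mukai functors act on topological $K$-theory compatibly with Mukai vectors; see \cite[\S5]{Perry}. So $\tau$ and $\tau^{-1}$ preserve the lattices of Mukai vectors of $K^1_{\mathrm{top}}$. In the absence of torsion, the graded pieces of these lattices for the degree filtration are the integral cohomology groups \cite[\S2.5]{AH}. Hence $\tau_k$ is an integral isomorphism. Both $\tau_k$ and its inverse are induced by algebraic cycles with rational coefficients, so they match the subspaces $N_{[k]}$.
\end{proof}

\section{Attaching cells to dg algebras}
In this section limits, colimits and mapping spaces are homotopical. A \emph{cell attachment} is a morphism $R\to R\langle w\rangle$, where $w$ is a free variable and $dw=z$ is a homogeneous cycle of $R$. Call a morphism \emph{finite} if it is equivalent to a finite composite of cell attachments. Finite morphisms are stable under composition and push-out.

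We use two known results.
\begin{itemize}
\item[(T)] An object belongs to a dense triangulated subcategory if and only if its class lies in the image of the $K_0$ of that subcategory \cite[Thm.~2.1]{Thomason}.
\item[(TV)] A smooth and proper dg algebra is homotopically finitely presented \cite[\S2]{TV}.
\end{itemize}
The following is a relative version of Efimov's theorem \cite{Efimov}. The proof uses Mather's mapping torus trick.

\begin{proposition}\label{prop:wall}
Let $R\to R'$ be a morphism of smooth and proper dg algebras. If $[R'\otimes_RR']=[R']$ in $K_0(R'^{\mathrm{op}}\otimes R')$, then $R\to R'$ is finite.
\end{proposition}
\begin{proof}
We work with algebras under $R$. By (TV), $R'$ is compact among them. So there are a finite $R\to R_0$ and morphisms $s:R'\to R_0$ and $r:R_0\to R'$ with $rs\simeq\mathrm{id}$.

The codiagonal of a finite morphism is finite. Indeed, the codiagonal of a cell attachment is a cell attachment. For a composite $A\to B\to C$, the codiagonal factors as $C\sqcup_AC\to C\sqcup_BC\to C$, and the first arrow is a push-out of $B\sqcup_AB\to B$.

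The coequalizer of $\mathrm{id},sr:R_0\rightrightarrows R_0$ is obtained from $R_0$ by pushing out the codiagonal of $R\to R_0$. Hence it is finite over $R$. It is equivalent to the coequalizer of $\mathrm{id},rs:R'\rightrightarrows R'$, since both compute the colimit of the free diagram $R_0\rightleftarrows R'$. Thus $S^1\otimes R'$ is finite over $R$.

Let $\Omega$ be the fiber of $R'\otimes_RR'\to R'$. This bimodule corepresents derivations relative to $R$ \cite[\S7.3.5]{Lurie}. A morphism $S^1\otimes R'\to A$ is the same as a morphism from $R'$ to $A^{S^1}\simeq A\otimes C^*(S^1)$. The latter is the trivial square-zero extension $A\oplus A[-1]$, naturally in $A$. So such a morphism consists of a morphism $R'\to A$ and a bimodule map $\Omega[1]\to A$. It follows that $S^1\otimes R'$ is the tensor algebra $T_{R'}(\Omega[1])$.

The bimodule $\Omega[1]$ is perfect and has class zero. By (T), it is a finite iterated extension of shifts of the free bimodule $R'\otimes R'$. Killing these one at a time writes $T_{R'}(\Omega[1])\to T_{R'}(0)=R'$ as a finite composite of cell attachments.
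\end{proof}

\section{Geometric realization}\label{sec:geometry}
A \emph{pair} $(V,Y)$ consists of a connected, rational, even variety $V$ and a smooth divisor $Y\subset V$, possibly disconnected.

\subsection*{The Cayley trick}
Let $B$ be connected, rational and even. Let $Z\subset B$ be the transversal zero locus of a section of a vector bundle $\cF$ of rank $r+1$. The section defines a smooth hypersurface $Y\subset\bbP(\cF^\vee)$ of dimension $\dim Z+2r$, and $(\bbP(\cF^\vee),Y)$ is a pair. There is a fully faithful functor $\perf(Z)\to\perf(Y)$ \cite[Prop.~2.10]{OrlovLG}.

The variety $Y$ is a $\bbP^{r-1}$-bundle over $B\setminus Z$ and a $\bbP^r$-bundle over $Z$. So it is connected and rational if $r\geq1$. Moreover $[Y]=[\bbP^{r-1}][B]+[\mathbb A^r][Z]$ in the Grothendieck ring of varieties. Passing to Hodge structures of odd weight gives
\begin{equation}\label{eq:cayley}
H_{[k]}(Y)\simeq H_{[k]}(Z)\qquad\text{for all }k.
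\end{equation}

\subsection*{Modifications of pairs}
Let $(V,Y)$ be a pair, and let $t:\cO(-Y)\to\cO$ be the equation of $Y$. Let $\cG=\cG_0\oplus\cG_1$ be a vector bundle on $V$, where $\cG_0$ has rank $1$ and $\cG_1$ has rank $r\geq1$. On $\pi:\bbP(\cG)\to V$ put $\cN:=\cG(1)(-Y)$, and define $\cN_0,\cN_1$ likewise. There is a tautological subbundle $\sigma:\cO(-Y)\to\cN$. Define
\begin{align*}
V'&:=\{[\varphi:\lambda]\in\bbP(\cN^\vee\oplus\cO)\mid\varphi\circ\sigma=\lambda t\},\\
Y'&:=\{\varphi|_{\cN_0}=0\}\subset V',\qquad D:=\{\varphi=0\}\subset Y'.
\end{align*}
The map $\rho:V'\to\bbP(\cG)$ is a $\bbP^r$-bundle. The divisor $Y'$ is the Cayley hypersurface of the section $(\sigma_1,-t)$ of $\cG_1(1)\oplus\cO(Y)$, whose zero locus is $\bbP(\cG_0)|_Y\simeq Y$. Hence $(V',Y')$ is a pair, $Y'$ is connected and rational, and $H_{[k]}(Y')\simeq H_{[k]}(Y)$ for all $k$.

On $D$ we have $\lambda\neq0$ and $t=0$, so $\rho$ identifies $D$ with $\bbP(\cG)|_Y$. The inclusion $j:D\to Y'$ has conormal bundle $\cN_1|_D$. Let $\pi_!(-)=(\pi_*(-)^\vee)^\vee$ be the left adjoint of $\pi^*$. It kills the objects $\pi^*(-)\otimes\cO(n)$ for $1\leq n\leq r$. Put
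\[
\iota:=j_*\pi^*:\perf(Y)\to\perf(Y'),\qquad p:=\pi_!j^*.
\]
Then $p$ is left adjoint to $\iota$. The cone of $j^*j_*\pi^*F\to\pi^*F$ is an iterated extension of shifts of $\pi^*F\otimes\Lambda^n\cN_1$ with $1\leq n\leq r$. These are killed by $\pi_!$, so $\iota$ is fully faithful. Base change gives
\begin{equation}\label{eq:basechange}
p\bigl((\rho^*G)|_{Y'}\bigr)\simeq(\pi_!G)|_Y\qquad\text{for }G\in\perf(\bbP(\cG)).
\end{equation}

A \emph{modification} is a finite succession of such steps. We keep the letters $\iota$ and $p$ for the composite functors.

\begin{proposition}\label{prop:extension}
Let $(V,Y)$ be a pair, $L_0$ a line bundle on $V$, and $\cO_V(1)$ a very ample line bundle. Let $F\in\perf(Y)$ have class in the subgroup of $K_0(Y)$ spanned by the $L_0(n)|_Y$, $n\in\bbZ$. Then there exist a modification $(V',Y')$ and a shift $e$ of the restriction to $Y'$ of a line bundle on $V'$, such that
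\[
\REnd(e)=\bbC,\qquad\RHom(\iota(-),e)=0,\qquad p(e)\simeq F.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: we write $F$ as $p(G|_{Y'})$, with $G\in\perf(V')$.}
Let $A$ be the homogeneous coordinate ring of $Y$. The derived category of $Y$ is the quotient of that of graded $A$-modules by the twists of a Koszul complex. By \cite[Thm.~2.1]{Neeman}, the sheafifications of perfect graded complexes form a dense triangulated subcategory of $\perf(Y)$. By (T), this subcategory contains $F\otimes L_0^{-1}$.

After a shift, $F$ is therefore represented by a complex with terms $G^a|_Y$, $0\leq a\leq r$, where $r\geq1$, the $G^a$ are vector bundles on $V$, and the differentials extend to maps $\partial:G^a\to G^{a+1}$. Write $\partial^2=th$, with $h:G^a\to G^{a+2}(-Y)$. This is the operator of Eisenbud \cite{Eisenbud}. It commutes with $\partial$ because $t$ is a non-zero-divisor.

Modify using $\cG=\cO^{r+1}$. On the open subset $\{\lambda\neq0\}$ of $V'$, normalize $\lambda=1$, so that $\varphi\circ\sigma=t$. Consider there
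\[
\bigoplus_{0\leq n\leq a\leq r}G^a\otimes\Lambda^n\cN,
\qquad \partial+(-1)^a\bigl(i_\varphi-(\sigma\wedge)\circ h\bigr),
\]
where the $(a,n)$ term has degree $a-n$ and $i_\varphi$ is contraction. The displayed operator has degree one and preserves the condition $n\leq a$. Its square is $th-(\varphi\circ\sigma)h=0$. Extend this complex to an object $G\in\perf(V')$.

On $D$ we have $\varphi=0$. So the terms with $n\geq1$ form a subcomplex of $G|_D$, with quotient $\pi^*F$. They are killed by $\pi_!$, since $n\leq r$. Hence $p(G|_{Y'})\simeq F$.

\emph{Step 2: we make $G$ a shifted line bundle.}
By \eqref{eq:basechange}, we may modify further and replace $G$ by $\rho^*G'$ whenever $\pi_!G'\simeq G$.

Represent $G$ by a complex of vector bundles $G^0\to\dots\to G^m$, up to shift, and suppose that $m\geq1$. Take $\cG=\cO^2$. Using the subbundle $\cO\to\cO(1)^2$ on $\bbP^1$, form
\[
G':=\bigl[G^0\to G^1\oplus G^0(1)^2\to G^2\to\dots\to G^m\bigr].
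\]
Then $\pi_!G'\simeq G$, because $\pi_!\cO(1)=0$. The first map is the inclusion of a subbundle, so $G'$ is quasi-isomorphic to a shorter complex of vector bundles. By induction we may assume that $G$ is a vector bundle, up to shift.

A further step with $G'=\pi^*G\oplus\cO(1)^2$ ensures that this bundle has rank at least two and a line bundle as a summand. Now take $\cG$ to be this bundle. Since $\pi_!\cO(-1)=\cG$, we may replace it by the line bundle $\cO(-1)$.

\emph{Step 3: semi-orthogonality.}
Modify once more with $\cG=\cO^2$, and let $e$ be the pull-back of $G$ to the new divisor $Y'$. By \eqref{eq:basechange}, $p(e)\simeq F$. The object $e$ is exceptional because $Y'$ is connected and rational. Finally, for the last step,
\[
\RHom(j_*\pi^*(-),e)=\RHom\bigl(\pi^*(-),e|_D\otimes\cN_1^\vee[-1]\bigr)=0,
\]
because $e|_D\otimes\cN_1^\vee$ has degree $-1$ on the fibers of the $\bbP^1$-bundle $\pi$.
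\end{proof}

\subsection*{Realizing cells}
By a \emph{localization} we mean a dg quotient followed by idempotent completion. Say that a pair $(V,Y)$ \emph{presents} a dg algebra $R$ if there is a localization $\mathsf q:\perf(Y)\to\perf(R)$ with $\mathsf q(x)\simeq R$. Here $x$ is required to be a finite sum of shifts of bundles $L_0(n)|_Y$, for some $L_0$ and $\cO_V(1)$ as above.

\begin{lemma}\label{lem:cell}
If $(V,Y)$ presents $R$ and $R\to R'$ is finite, then some modification of $(V,Y)$ presents $R'$.
\end{lemma}
\begin{proof}
We may assume that $R'=R\langle w\rangle$, with $dw=z$ of degree $n$. Represent $z$ by a roof
\[
x\xleftarrow{\ s\ }x'\xrightarrow{\ z'\ }x[n],
\]
with $\mathsf q(s)$ invertible. Adding the cone of $s$ to $x'$ as a direct summand, we may assume that $[x']=[x]$. Proposition~\ref{prop:extension} then applies to the fiber $F$ of $z'$.

Let $\cD=\langle e,\iota\perf(Y)\rangle\subseteq\perf(Y')$. This subcategory is admissible, so the left adjoint $\perf(Y')\to\cD$ is a localization, which fixes $e$. By the three properties of $e$, the category $\cD$ is obtained from $\perf(Y)$ by freely adjoining an object $e$ and a morphism $e\to F$. Thus a dg functor from $\cD$ to an idempotent complete pretriangulated dg category $\cS$ amounts to a dg functor $\Psi:\perf(Y)\to\cS$ and an arrow with target $\Psi(F)$.

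Localize $\cD$ by killing $\ker\mathsf q$ and inverting the composite $e\to F\to x'$. A dg functor out of the result amounts to a $\Psi$ that factors through $\perf(R)$, together with a section of $\Psi(F)\to\Psi(x')$. The space of such sections is the space of null-homotopies of $\Psi(z')$. This is the universal property of $\perf(R\langle w\rangle)$. Under this identification $e\simeq x'\simeq x$ is sent to $R\langle w\rangle$. Since $e$ is a shifted line bundle restricted from $V'$, the pair $(V',Y')$ presents $R'$.
\end{proof}

\subsection*{The realization theorem}
A \emph{correspondence} $\cA\to\cB$ between smooth and proper dg categories will now mean an element of $K_0(\cA^{\mathrm{op}}\otimes\cB)$. We take dg categories to be pretriangulated and idempotent complete, and write $W$ in place of $\perf(W)$. Left and right adjoints define mutually inverse additive operations $\xi\mapsto\xi^L$ and $\xi\mapsto\xi^R$. A class $u\in K_0(\cA)$ is a correspondence from the point, and $v^Lu$ is the Euler characteristic $\chi(u,v)$.

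Let $\cI$ be the ideal of correspondences that factor through an even variety. It is stable under adjoints and acts as zero on odd cohomology. We write $\equiv$ for congruence modulo $\cI$.

\begin{theorem}\label{thm:real}
Let $W$ be the transversal zero locus of a section of a vector bundle on a connected, rational, even variety. Let $\cA$ be a smooth and proper dg category admitting a correspondence $\xi:\cA\to W$ with $\xi^L\xi\equiv1$. Then there exist a connected rational variety $Y$ with $H_{[k]}(Y)\simeq H_{[k]}(W)$ for all $k$, and a fully faithful dg functor $\cA\to\perf(Y)$.
\end{theorem}
\begin{proof}
Composing $\xi$ with a fully faithful functor does not change $\xi^L\xi$. By the Cayley trick and some modifications, we may thus assume that $W$ belongs to a pair $(V,W)$ of arbitrarily large dimension.

We first turn the congruence into an equality. Write $1-\xi^L\xi=\gamma\alpha$, with $\alpha:\cA\to S$, $\gamma:S\to\cA$ and $S$ even. Let $\mathbb F_1$ be the blow-up of $\bbP^2$ at a point, with exceptional curve $\ell$. The class $\nu=[\cO]-[\cO_{\mathrm{pt}}]$ on $\bbP^2$ has $\chi(\nu,\nu)=-1$. On $Q=\mathbb F_1\sqcup\bbP^2\sqcup\bbP^2$, the classes $u=([\cO],\nu,0)$ and $v=([\cO(\ell)],0,\nu)$ satisfy
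\[
\chi(u,u)=\chi(v,v)=\chi(v,u)=0,\qquad\chi(u,v)=1.
\]
Hence $\eta:=\alpha\boxtimes u+\gamma^R\boxtimes v:\cA\to S\times Q$ satisfies $\eta^L\eta=\gamma\alpha$.

Blow up a point of $V\setminus W$, embed $S\times Q$ in the exceptional projective space, and blow up $S\times Q$. The resulting variety $V_1$ is rational and even. Its last exceptional divisor $W'$ is even and disjoint from $W$, and pull-back embeds $\perf(S\times Q)$ in $\perf(W')$. Put $Y_1=W\sqcup W'$. Then $(V_1,Y_1)$ is a pair, $H_{[k]}(Y_1)=H_{[k]}(W)$, and $\xi_1:=(\xi,\eta):\cA\to Y_1$ satisfies $\xi_1^L\xi_1=1$.

Choose a dg functor $\Psi:\perf(Y_1)\to\cA$ of class $\xi_1^L$. Let $x=\bigoplus_{n=0}^{\dim Y_1}\cO_{Y_1}(n)$, a generator of $\perf(Y_1)$, and let $G$ be a generator of $\cA$. Adding $\RHom(x,-)\otimes(G\oplus G[1])$ to $\Psi$ does not change its class, and ensures that $\Psi(x)$ generates $\cA$.

Now $\Psi$ is extension of scalars along $R:=\REnd(x)\to R':=\REnd(\Psi x)$. The bimodule $R'\otimes_RR'$ represents $\Psi\Psi^R$, whose class is $\xi_1^L\xi_1=1$. By Proposition~\ref{prop:wall}, $R\to R'$ is finite. The pair $(V_1,Y_1)$ presents $R$. Lemma~\ref{lem:cell} therefore gives a modification $(V_2,Y)$ and a localization $\perf(Y)\to\perf(R')\simeq\cA$. Its right adjoint is fully faithful. Modifications preserve the $H_{[k]}$, and after at least one step the divisor is connected and rational.
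\end{proof}

\section{Remaining proofs}
Fix an elliptic curve $E\subset\bbP^2$. A \emph{symplectic system} of length $m$ on $\cA$ is a family of correspondences $f_1,g_1,\dots,f_m,g_m:E\to\cA$ such that
\[
f_i^Lf_j\equiv g_i^Lg_j\equiv0,\qquad g_i^Lf_j\equiv-f_i^Lg_j\equiv\delta_{ij}.
\]
It is \emph{complete} if $\sum_j(f_jg_j^L-g_jf_j^L)\equiv1$. Symplectic systems are transported by fully faithful dg functors, and their lengths add under orthogonal sums.

\begin{lemma}\label{lem:string}
For every $m\geq1$ there is a complete intersection $W_m\subset\bbP^2\times\bbP^{2m}$ of codimension two which carries a symplectic system of length $m$, and such that $H_{[k]}(W_m)\simeq H^1(E,\bbQ)$ for odd $|k|<2m$ and $H_{[k]}(W_m)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $W_m\subset E\times\bbP^{2m}$ have equation $\sum_{j=m}^{2m}x_jF_j=0$, where the $F_j$ are general sections of $\cO_E(1)\boxtimes\cO(2m)$. By Bertini's theorem, $W_m$ is smooth away from the base locus $E\times\bbP^{m-1}$. It is also smooth along this $m$-dimensional locus, because the $m+1$ sections $F_j$ have no common zero there. The description of the odd cohomology follows from the Lefschetz hyperplane theorem and duality, since $\dim W_m=2m$ is even.

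A general fiber $Z$ of $\psi:W_m\to E$ has dimension $2m-1$ and trivial canonical bundle. So its Euler form is skew-symmetric. Define $u_j\in K_0(W_m)$ by
\[
u_j=(1-[\cO_{\bbP^{2m}}(-1)])^j\quad(0\leq j<m),\qquad
u_j=[\cO_{E\times\bbP^{2m-1-j}}]\quad(m\leq j<2m),
\]
using linear subspaces of $\bbP^{m-1}$. The class $u_j|_Z$ has codimension $j$. By Riemann--Roch, $\chi(u_i|_Z,u_j|_Z)$ is $0$ for $i+j>2m-1$ and $\pm1$ for $i+j=2m-1$. Thus the $u_j$ span a unimodular skew-symmetric lattice of rank $2m$.

For $u\in K_0(W_m)$ put $f_u=u\otimes\psi^*(-)$. Then $f_v^Lf_u$ is multiplication by an element of $K_0(E)$ of rank $\chi(u|_Z,v|_Z)$. Multiplication by the class of a point factors through that point. Hence $f_v^Lf_u\equiv\chi(u|_Z,v|_Z)$, and a symplectic basis of the lattice gives the required system.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $(a_k)$ be a Lefschetz sequence supported on odd $k$, with sum $2m$. There is a zero locus $W$ as in Theorem~\ref{thm:real} which carries a symplectic system of length $m$ and satisfies $H_{[k]}(W)\simeq H^1(E,\bbQ)^{a_k}$.
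\end{lemma}
\begin{proof}
There are integers $m_1,\dots,m_s\geq1$ with sum $m$ such that $\bigsqcup W_{m_i}$ has the required $H_{[k]}$. We must place these varieties in a single ambient space. Call \emph{tower} an iterated projective bundle of sums of line bundles, starting from a point.

View $W_{m_i}$ as a complete intersection in $\bbP^2\times\bbP^{m+m_i}$, and let $Z_i$ be its Cayley hypersurface. Then $\dim Z_i=2m+2$. After enlarging the projective spaces, $Z_i$ is a complete intersection in a tower $B_i$ which is a $\bbP^m$-bundle over $\bbP^2\times\bbP^{2m}$.

We claim that the $B_i$ are disjoint divisors in a connected, rational, even variety $U$ for which $\Pic(U)\to\bigoplus\Pic(B_i)$ is onto. Argue by induction on the height of the towers, starting with $s$ points of $\bbP^1$. At each stage, extend the line bundles which define the next level, and form the corresponding projective bundle over $U$. Then blow up a relative coordinate hyperplane in each of the new towers. The strict transforms are isomorphic to these towers, and the exceptional divisors supply the missing generators of their Picard groups. This proves the claim.

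Put $B=\bigsqcup B_i$ and $W=\bigsqcup Z_i$. By the claim, $W$ is the transversal zero locus in $B$ of a section of $\cF|_B$, for a sum of line bundles $\cF$ on $U$. Pull back the sequence of ideal sheaves
\[
0\to\cO_U(-B)\to I_{W/U}\to I_{W/B}\to0
\]
along the surjection $\cF^\vee\to I_{W/B}$. We get a vector bundle of rank $\operatorname{codim}(W,U)$ which surjects onto $I_{W/U}$. So $W$ is a transversal zero locus in $U$. The remaining properties follow from Lemma~\ref{lem:string} and the Cayley trick.
\end{proof}

\begin{proposition}\label{prop:host}
Let $\cA$ carry a complete symplectic system of length $m$. Let $(a_k)$ be a Lefschetz sequence supported on odd $k$, with $\sum a_k\geq2m$. Then $\cA$ embeds as an admissible subcategory of $\perf(Y)$, for a connected rational variety $Y$ with $N(Y)=H(Y)$ and $J_{[k]}(Y)$ isogenous to $E^{a_k}$. If $\sum a_k=2m$, then the complement has no odd cohomology.
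\end{proposition}
\begin{proof}
Let $(f_j,g_j)$ be the system on $\cA$. Take $W$ from Lemma~\ref{lem:sum}, with system $(f'_j,g'_j)$. Put
\[
\xi=\sum_{j=1}^m(f'_jg_j^L-g'_jf_j^L).
\]
Then $\xi f_j\equiv f'_j$ and $\xi g_j\equiv g'_j$. Hence $u^L(\xi^L\xi-1)v\equiv0$ for all $u,v$ among the $f_j,g_j$. Multiplying $\xi^L\xi-1$ on both sides by the completeness relation gives $\xi^L\xi\equiv1$.

Theorem~\ref{thm:real} now provides $Y$. The image of $\cA$ is admissible because $\cA$ is smooth and proper.

A symplectic system of length $n$ on $Y$ induces an injection $H^1(E,\bbQ)^{2n}\to N(Y)$, because its Gram matrix acts invertibly on $H^1(E,\bbQ)^{2n}$. By construction $\perf(W)$ embeds in $\perf(Y)$. The system of $W$ thus shows that $N(Y)=H(Y)$. If $\sum a_k=2m$, the system of $\cA$ shows in the same way that the projection onto $\cA$ is the identity on $H(Y)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:converse}}
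We use an example of Bondal and Kuznetsov \cite{KuzJH}. There is a quiver with relations whose derived category has a full exceptional collection of length three, and contains an exceptional object whose orthogonal complement $\cB$ has skew-symmetric Euler form.

In the category of correspondences, $\cB$ is a summand of rank two of the sum of three points. So it is isomorphic to the sum of two points, and its self-correspondences are detected on $K_0(\cB)\simeq\bbZ^2$. The Euler form is unimodular, so there is a basis $o,s$ with $\chi(o,s)=1$. Then $os^L-so^L=1$. Hence $(1\boxtimes o,1\boxtimes s)$ is a complete symplectic system on $\perf(E)\otimes\cB$.

Let $2m=\sum a_k$, and let $\cA$ be the orthogonal sum of $m$ copies of $\perf(E)\otimes\cB$. Apply Proposition~\ref{prop:host} to $(a_k)$ and to $(b_k)$, obtaining $X$ and $Y$. Take for $\cT_X$ and $\cT_Y$ the images of $\cA$. The functor $\Phi$ is a composite of dg functors, hence of Fourier--Mukai type. The pairings are non-degenerate because $N=H$. The required vanishing of $\bJ$ follows from Lemma~\ref{lem:trivial}(i). \qed

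\subsection*{Proof of Corollary~\ref{cor:exact}}
Theorem~\ref{thm:four}(ii) and Lemma~\ref{lem:isometry} show that (i) implies (ii). Conversely, let $\delta$ satisfy (ii). If its support is odd, then $\delta$ is the difference of two Lefschetz sequences with odd support and equal sums, and Theorem~\ref{thm:converse} applies.

If its support is even, then $\sum\delta_kz^k$ vanishes at $z=\pm i$. So it equals $(z+z^{-1})\sum\delta'_kz^k$, where $\delta'$ is a symmetric sequence of integers with odd support and sum zero. Realize $\delta'$ by $X$ and $Y$. Then $X\times\bbP^1$ and $Y\times\bbP^1$, with the induced decompositions, realize $\delta$. \qed

\subsection*{Proof of Theorem~\ref{thm:abelian}}
By Proposition~\ref{prop:host}, it suffices to find a complete symplectic system of length two on $X=E\times E$. Let $o=[\cO_E]$ and $s=[\cO_0]$. The correspondence $\epsilon':=os^L-so^L$ is an idempotent in $\cI$. The complementary idempotent $\epsilon:=1-\epsilon'$ acts on cohomology as the projection onto $H^1(E)$. The correspondences
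\[
f_1=1\boxtimes o,\quad g_1=1\boxtimes s,\qquad f_2=o\boxtimes1,\quad g_2=s\boxtimes1
\]
form a symplectic system, since the mixed products factor through a point. Moreover,
\[
\sum_j(f_jg_j^L-g_jf_j^L)=1\boxtimes\epsilon'+\epsilon'\boxtimes1
=1-\epsilon\boxtimes\epsilon+\epsilon'\boxtimes\epsilon'.
\]
It remains to prove that $\epsilon\boxtimes\epsilon\in\cI$.

Let $\zeta$ be an automorphism of $E$ of order three fixing $0$. Let $G_0$ and $G_\pm$ be the groups of automorphisms of $X$ generated by $(-1,-1)$ and by $(\zeta,\zeta^{\pm1})$, respectively. For each such group $G$, let $\Sigma_G$ be the sum of the classes of the graphs of its elements.

We claim that $\Sigma_G\in\cI$. The group $G$ acts freely outside a finite set and has no invariants in $H^1(X)$. So the minimal resolution $S$ of $X/G$ is even. Compose the structure sheaf of the closed graph of $X\dashrightarrow S$ with its transpose. The result agrees with $\Sigma_G$ outside a finite subset of $X\times X$. Classes of points lie in $\cI$, so the claim follows.

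Let $\Lambda=\epsilon K_0(E\times E)\epsilon$, and let $\mathfrak n\subset\Lambda$ be the kernel of the action on $H^1(E)$. An element of $\mathfrak n$ is homologically trivial. Since $\Pic^0(E\times E)=\Pic^0(E)^2$ and classes of points are exterior products, it is a sum of terms $\epsilon uv^L\epsilon$ with $u,v\in K_0(E)$. Each $\epsilon u$ is numerically trivial, so $v^L\epsilon u=0$. Hence $\mathfrak n^2=0$.

For an automorphism $g$ of $E$, let $\bar g\in\Lambda$ be the class of its graph multiplied on both sides by $\epsilon$. Both $\overline{-1}$ and $\bar\zeta+\overline{\zeta^2}$ are congruent to $-\epsilon$ modulo $\mathfrak n$. Multiplying $\Sigma_{G_+}+\Sigma_{G_-}-\Sigma_{G_0}$ on both sides by $\epsilon\boxtimes\epsilon$, we find that
\[
\epsilon\boxtimes\epsilon+(\bar\zeta+\overline{\zeta^2})^{\boxtimes2}-(\overline{-1})^{\boxtimes2}\in\cI.
\]
This element differs from $\epsilon\boxtimes\epsilon$ by an element in the image of the nilpotent ideal $\mathfrak n\otimes\Lambda+\Lambda\otimes\mathfrak n$. So it is invertible in the ring with unit $\epsilon\boxtimes\epsilon$. Therefore $\epsilon\boxtimes\epsilon\in\cI$. \qed

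\end{document}
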